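# Relaxation of scale-invariant Euler flows by a tangent-line inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgindi, Murray and Said showed that a bounded, scale-invariant, $m$-fold symmetric solution of the 2D Euler equation, $m\ge4$, either converges weakly to its mean or has finitely many expanding particles. They deduced relaxation to step profiles. We give a short, self-contained proof whose main step is the fact that a convex function lies above its tangent lines. A separate argument shows that the step profile converges to a rigidly rotating solution whenever none of its values equals the mean. Two examples show where the wording of the original theorem has to be corrected.

## 1. Introduction

Fix an integer $m\ge4$, and put $L=2\pi/m\le\pi/2$ and $\mathbb T=\mathbb R/L\mathbb Z$. An $m$-fold symmetric planar vorticity that depends only on the polar angle $x$ is a function $g(t,x)$ with $x\in\mathbb T$. The Euler equation becomes

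$$g_t+2Gg'=0,\qquad G''+4G=g,\qquad g(0)=g_0. \tag{1}$$

A prime denotes $\partial_x$, and $Gg'$ means $(Gg)'-G'g$. We count points and jumps in $\mathbb T$. On the full circle all counts are multiplied by $m$.

Let $\chi$ be the flow, defined by $\chi_t=2G(t,\chi)$ and $\chi(0,\theta)=\theta$. The *expanding* and *contracting* sets are

$$E=\{\theta:\ \chi_\theta(\cdot,\theta)\text{ is strictly increasing on }[0,\infty)\},\qquad C=\{\theta:\ \lim_{t\to\infty}\chi_\theta(t,\theta)=0\}.$$

Let $\bar g$ be the mean of $g_0$. We say that $g$ *homogenizes* if $g(t)\to\bar g$ weak-$*$ in $L^\infty$ as $t\to\infty$. For pointwise statements we fix a bounded representative of $g_0$ and take $g(t)=g_0\circ\chi(t)^{-1}$.

### Previous results

Elgindi and Jeong [2] derived (1) and proved its global well-posedness. The long-time behaviour is the main theorem of Elgindi, Murray and Said [4, Theorem 7, restated in Theorems 2 and 3]. All references to [4] are to the arXiv version; I have not seen the journal text.

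That theorem says that $\mathbb T=E\cup C$, and that either $g$ homogenizes or $E$ is finite. For finite $E$ it makes two further assertions.

* **(i)** If $g_0$ is continuous at a point of $E$, then $g\to\bar g$ almost everywhere.
* **(ii)** If $g_0$ has distinct one-sided limits at every point of $E$, then $g$ relaxes almost everywhere to a step profile with $2|E|$ jumps, whose values are these limits. Theorem 3 of [4] adds that this profile solves (1).

I know of no other proof of this theorem. Cao, Fan and Qin [1] use monotone cross-ratios to prove relaxation to jump profiles for $m=3$ and a class of $BV$ data. Suleiman [5] shows that relaxation can fail for bounded data without one-sided limits. Elgindi and Jeong [3] studied symmetric unions of sectors and expected convergence to a rotating state for any finite number of sectors.

### Results

We name the following hypothesis.

**(H)** $E$ consists of $n<\infty$ points, and $g_0$ has both one-sided limits at each of them.

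Under (H), choose one point in each gap of $E$. List all $2n$ points as $\theta_0<\theta_1<\dots<\theta_{2n}=\theta_0+L$, with the even-indexed points in $E$. Indices are cyclic. Put $q_j=g_0(\theta_j+)$ for even $j$ and $q_j=g_0(\theta_{j+1}-)$ for odd $j$, and normalize $g_0(\theta_j)=q_j$ for even $j$. The *step profile* is

$$h(t,x)=q_j\qquad\text{for }\ \chi(t,\theta_j)\le x<\chi(t,\theta_{j+1}).$$

**Theorem 1.** *For every $g_0\in L^\infty(\mathbb T)$, problem (1) has a unique solution in $L^\infty(\mathbb R\times\mathbb T)\cap C(\mathbb R;L^1(\mathbb T))$. If $g_0$ is not a.e. constant, the following hold.*

**(a)** *$\mathbb T$ is the disjoint union of $E$ and $C$, and $E$ is closed and nonempty. For $\theta\in C$, the function $\chi_\theta(\cdot,\theta)$ increases up to a finite time $T(\theta)\ge0$ and strictly decreases afterwards.*

**(b)** *Either $g$ homogenizes or $E$ is finite.*

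**(c)** *If $g_0$ is continuous at some point of $E$, then $g$ homogenizes.*

**(d)** *Assume (H). For every $\varepsilon>0$, we have $|g-h|\le\varepsilon$ outside $n$ arcs of length $O_\varepsilon(t^{-2})$, one around each particle $\chi(t,\theta_j)$ with $j$ odd. In particular, $g-h\to0$ in $L^p$ for all $p<\infty$, and almost everywhere along every sequence of positive times with $\sum t_k^{-2}<\infty$.*

**(e)** *Assume (H). If $g$ does not homogenize, then $h$ has exactly $2n$ jumps. If $g$ homogenizes, then $g\to\bar g$ in $L^p$ for all $p<\infty$, and uniformly at any fixed positive distance from the $n$ particles in (d). If $g_0$ is continuous at every point of $E$, then $h\equiv\bar g$.*

**Theorem 2.** *Let $g_0$ be nonconstant. Assume (H), and assume $q_j\ne\bar g$ for all $j$. Then there are a number $\sigma$ and a step function $h_*$, with exactly $2n$ jumps and consecutive values $q_j$, such that $h_*(x-\sigma t)$ solves (1). Moreover, as $t\to\infty$, we have $\chi_t(t,\theta_0)\to\sigma$ and*

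$$g\big(t,x+\chi(t,\theta_0)\big)\to h_*(x)\qquad\text{at every }x\text{ other than the jumps of }h_*.$$

### What is new

The proof in [4] splits into two scenarios according to the convergence of a weighted time integral, using three asymptotic lemmas on $\ddot y=cy$. In one scenario it shows that $E$ is null, and then counts $E$ by interlacing it with contracting points. It constructs the profile by a test-function computation, and treats continuity points afterwards through that profile.

I keep three ideas from [4]: the Riccati equation (4), the convex function $y$, and a lower bound for the stretching rate on $E$ along a sequence of times. The scenarios, the asymptotic lemmas and the interlacing are replaced by the one-line inequality (5). It shows that an arc on which a limiting flow expands is filled by material from a single initial point (Lemma 4). Parts (b) and (c) then follow together.

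Sections 2 and 3 contain the entire proof of Theorem 1, including well-posedness. Section 4 is additional. The argument in [4] produces the profile $h$ but does not show that its step lengths converge, and I know of no earlier proof of Theorem 2.

### Relation to the wording of (i) and (ii)

1. Almost everywhere convergence at fixed $x$, as $t\to\infty$ through all real values, is false in both (i) and (ii); see Example A. It is replaced by the modes of convergence in (d) and (e), and by pointwise convergence in the moving frame in Theorem 2.
2. The claim that the profile in (ii) solves (1) can fail when one of its values equals $\bar g$; see Example B. In every other case Theorem 2 proves it, up to a time-dependent rotation.
3. The argument for (i) in [4] passes through the step profile, so it uses (H), and it concludes weak convergence. Here (c) gives weak convergence without (H), and (e) gives strong convergence with (H). I make no claim about strong convergence when another point of $E$ lacks one-sided limits.

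## 2. The flow and the Riccati equation

Let $K$ be the $L$-periodic function given by

$$K(x)=\frac{\cos(2x-L)}{4\sin L},\qquad 0\le x\le L.$$

It is continuous, it satisfies $K''+4K=\delta_0$ on $\mathbb T$, and $\int_{\mathbb T}K=1/4$. Since $L\le\pi/2$, it is positive on $(0,L)$. The second equation in (1) says that $G=K*g$. Put $v=G'$ and $M=\|g_0\|_\infty$. Whenever $|g|\le M$ a.e., we have

$$|4G|\le M,\qquad |v'|=|g-4G|\le2M,\qquad \int_{\mathbb T}v=0,\qquad |v|\le ML. \tag{2}$$

**Well-posedness.** This is due to [2]. We include the standard Lagrangian argument, in the style of Ebin and Marsden. A solution in the stated class has $G\in C(\mathbb R;C^1)$, so it is transported by its flow: $g(t)=g_0\circ\chi(t)^{-1}$. Hence (1) is equivalent to

$$\chi_t(t,\theta)=\frac1{2\sin L}\int_{\theta-L}^{\theta}\cos\big(2\chi(t,\theta)-2\chi(t,\eta)-L\big)\,g_0(\eta)\,\chi_\theta(t,\eta)\,d\eta .$$

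When the right side is differentiated in $\theta$, the two boundary terms cancel. It therefore defines a map from $\mathrm{id}+C^1(\mathbb T)$ to $C^1(\mathbb T)$ that is Lipschitz on bounded sets. Picard's theorem gives a unique local solution. By (2), both $\chi_t$ and $\partial_t\log\chi_\theta=2v(t,\chi)$ are bounded. So $\chi(t)$ remains a diffeomorphism and the solution is global.

**The Riccati equation.** From $g=v'+4G$ we get $Gg=(Gv)'-v^2+4G^2$ and $2vg=(v^2+4G^2)'$. Thus, in distributions,

$$g_t=-2(Gg)'+2vg=-(\partial_x^2+4)(2Gv)+3(v^2)'.$$

The right side is an $x$-derivative, so the mean of $g$ is conserved. Convolving with $K$ and differentiating gives

$$v_t+2Gv'=v^2-c,\qquad c:=12\,K*v^2. \tag{3}$$

By (2) and (3), $v$ and $c$ are bounded and uniformly Lipschitz in $(t,x)$. Put $F(t,\theta)=v(t,\chi(t,\theta))$. The chain rule gives

$$F_t=F^2-c(t,\chi) \tag{4}$$

almost everywhere, and hence everywhere because the right side is continuous. In particular, $F_t$ is Lipschitz in $t$, with a constant $B$ independent of $\theta$.

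**A criterion for homogenization.** The solution homogenizes if and only if $v(t)\to0$ uniformly. Indeed, if $v\to0$ uniformly, then $4G\to\bar g$ uniformly, so the bounded functions $g=v'+4G$ converge weak-$*$ to $\bar g$. Conversely, homogenization gives $v=K'*g\to0$ pointwise, and the convergence is uniform by (2).

Consequently, by the Arzelà–Ascoli theorem, a solution that does not homogenize has a sequence of times such that

$$t_k\to\infty,\qquad v(t_k)\to V\not\equiv0\quad\text{uniformly}. \tag{$*$}$$

## 3. Proof of Theorem 1

### Convexity and part (a)

Since $g(t)$ is never constant, $v(t)\not\equiv0$, and so $c>0$ everywhere. By (4), the function $y=\chi_\theta^{-1/2}$ satisfies

$$y(0,\theta)=1,\qquad y_t=-Fy,\qquad y_{tt}=c(t,\chi)\,y>0.$$

If $F(t,\theta)>0$ for all $t\ge0$, then $\theta\in E$. Otherwise there is a first time $T(\theta)\ge0$ at which $F\le0$. After that time $y_t$ is positive and increasing. Hence $F<0$ from then on, $y\to\infty$, and $\theta\in C$.

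It follows that the compact sets $\{F(t,\cdot)\ge0\}$ decrease to $E$ as $t\to\infty$. They are nonempty because $v$ has mean zero. This proves (a).

The convex function $y(\cdot,\theta)$ lies above its tangent line at time $t\ge0$. Evaluating at time $0$ gives $1\ge y-ty_t=(1+tF)y$. Therefore

$$\boxed{\ \chi_\theta\ge(1+tF)^2\quad\text{wherever }F\ge0.\ } \tag{5}$$

### Two lemmas

We use Landau's classical inequality. If $f\ge0$ on $[t-1,t+1]$ and $\dot f$ is $B$-Lipschitz there, then

$$|\dot f(t)|\le f(t)/\tau+B\tau\qquad(0<\tau\le1). \tag{6}$$

This follows from $0\le f(t\pm\tau)\le f(t)\pm\tau\dot f(t)+B\tau^2$.

**Lemma 3.** *Assume $(*)$. There is $\kappa>0$, depending only on $V$ and $B$, with the following property. If $\chi(t_k,\theta)\to\xi$ in $\mathbb T$, then $V(\xi)\ge\kappa$ when $\theta\in E$, and $V(\xi)\le-\kappa$ when $\theta\in C$.*

*Proof.* Put $\gamma=\min(12K*V^2)>0$, and fix $\tau\in(0,1]$ with $B\tau\le\gamma/2$. For large $t$, the function $F(t,\theta)$ is positive if $\theta\in E$ and negative if $\theta\in C$. So (6) applies to $f=|F(\cdot,\theta)|$, and (4) gives

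$$c(t,\chi)\le F^2+|F|/\tau+\gamma/2.$$

Letting $t=t_k\to\infty$ yields $V(\xi)^2+|V(\xi)|/\tau\ge\gamma/2$. ∎

**Lemma 4.** *Assume $(*)$. Let $a\in E$, suppose that $\chi(t_k,a)\to\xi$, and let $U$ be the component of $\{V>0\}$ containing $\xi$. Then $|U|\ge\kappa/M$, and*

$$\chi(t_k)^{-1}(x)\to a\qquad\text{for every }x\in U.$$

*If $g_0$ has one-sided limits at $a$, then $g_0(a+)<g_0(a-)$.*

*Proof.* The function $V$ is $2M$-Lipschitz and $V(\xi)\ge\kappa$, so $|U|\ge\kappa/M$. It has mean zero, so it is negative somewhere. Hence $U=(\alpha,\beta)$ with $\beta-\alpha<L\le\pi/2$.

Let $Q\subset U$ be a compact arc with $\xi$ in its interior. There is $\rho>0$ such that $v(t_k)\ge\rho$ on $Q$ for large $k$. For large $k$, the arc $\chi(t_k)^{-1}(Q)$ contains $a$, and by (5) its length is at most $L(\rho t_k)^{-2}$. Thus $\chi(t_k)^{-1}(x)\to a$ for every $x\in U$. The convergence is from the left if $x<\xi$ and from the right if $x>\xi$.

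Suppose that the one-sided limits exist, and put $\mu=g_0(a+)-g_0(a-)$. Then $g(t_k)$ converges boundedly to $g_0(a-)$ on $(\alpha,\xi)$ and to $g_0(a+)$ on $(\xi,\beta)$. Passing to the limit in $v''+4v=g'$ gives $V''+4V=\mu\,\delta_\xi$ on $U$. Since $V(\alpha)=0$, there is a constant $A$ with

$$V(x)=A\sin2(x-\alpha)+\frac\mu2\sin\big(2(x-\xi)_+\big),\qquad \alpha\le x\le\beta. \tag{7}$$

Recall that $\beta-\alpha<\pi/2$. So $V(\xi)>0$ forces $A>0$, and then $V(\beta)=0$ forces $\mu<0$. ∎

### Parts (b) and (c)

Suppose that $g$ does not homogenize, and choose times as in $(*)$. Take any $N$ distinct points of $E$, and pass to a subsequence along which their positions converge. Their arcs $U$ are pairwise disjoint, because $\chi(t_k)^{-1}(x)$ cannot have two limits. Hence $N\le ML/\kappa$, which proves (b).

By the last statement of Lemma 4, $g_0$ is not continuous at any point of $E$. This proves (c).

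### Part (d)

Given $\varepsilon>0$, we have $|g_0-h(0,\cdot)|\le\varepsilon$ near $E$. So this inequality holds outside $n$ compact arcs $Q_j\subset C$ with $\theta_j\in Q_j$, $j$ odd. Both $g$ and $h$ are transported by $\chi$, so $|g-h|\le\varepsilon$ outside the arcs $\chi(t,Q_j)$.

The open sets $\{F(t,\cdot)<0\}$ increase to $C$. Hence there is $T$ with $y_t(T,\cdot)>0$ on every $Q_j$. By convexity, $y(t,\cdot)\ge(t-T)\min_{Q_j}y_t(T,\cdot)$ on $Q_j$ for $t\ge T$. Thus $\chi(t,Q_j)$ has length $O(t^{-2})$.

Convergence in $L^p$ follows because $g-h$ is bounded. Almost everywhere convergence along $t_k$ follows from the Borel–Cantelli lemma.

### Part (e)

*Suppose that $g$ does not homogenize.* Choose times as in $(*)$ with $\chi(t_k,\theta_j)\to\xi_j$ for every $j$. For even $j$, Lemma 4 gives $q_j<q_{j-1}$.

Now let $j$ be odd. By Lemma 3, $V(\xi_j)<0<V(\xi_{j\pm1})$. So the component of $\{V<0\}$ containing $\xi_j$ lies in $(\xi_{j-1},\xi_{j+1})$ and has length less than $L$. On this component, (d) gives $V''+4V=(q_j-q_{j-1})\delta_{\xi_j}$. The argument at (7), applied to $-V$, gives $q_j>q_{j-1}$. Thus $h$ has exactly $2n$ jumps.

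*Suppose that $g$ homogenizes.* Integrate $g-\bar g=v'+(4G-\bar g)$ over the $j$-th step of $h$. The result tends to zero. By (d), every step with $q_j\ne\bar g$ therefore has length tending to zero. Each step has an odd-indexed particle as an endpoint, so (d) gives the stated convergence to $\bar g$.

For the last assertion, we note the following fact, which does not need (H).

$$\text{If $g$ homogenizes, $a\in E$, and $g_0(a+)>\bar g$ or $g_0(a-)<\bar g$, then $E$ contains an arc.} \tag{8}$$

Indeed, $F_\theta=(g_0-4G(t,\chi))\chi_\theta$ and $4G\to\bar g$ uniformly. So on a fixed one-sided neighbourhood of $a$ we have $F(t,\cdot)\ge F(t,a)>0$ for all large $t$. That neighbourhood lies in $E$.

If $E$ is finite and $g_0$ is continuous at each of its points, then (c) and (8) give $g_0=\bar g$ on $E$. Hence $h\equiv\bar g$. This completes the proof of Theorem 1. ∎

**Corollary 5.** *Suppose that $g_0$ has one-sided limits everywhere, as continuous and $BV$ functions do. If $g$ homogenizes, which is always the case for continuous $g_0$, then $g\to\bar g$ in $L^p$ for all $p<\infty$. Otherwise (H) holds and $g$ relaxes, as in (d), to a profile with exactly $2|E|$ jumps.*

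*Proof.* Only the strong convergence remains to be shown. The function $g_0$ is a uniform limit of step functions. For a step function $f$, the family $f\circ\chi(t)^{-1}$ has fixed values and a fixed number of steps, so it is precompact in $L^p$. Hence $\{g(t)\}$ is precompact in $L^p$, and weak convergence implies strong convergence. ∎

## 4. The limiting profile: proof of Theorem 2

Let $\Omega$ be the set of limit points, as $t\to\infty$, of the vector $\big(\chi(t,\theta_j)-\chi(t,\theta_0)\big)_{0\le j\le2n}$. As the limit set of a bounded continuous curve, $\Omega$ is nonempty, compact and connected. We will find a rigidly rotating state in $\Omega$ and show that it is isolated.

For $X=(x_j)\in\Omega$, let $h_X$ equal $q_j$ on $I_j=(x_j,x_{j+1})$. Put $H_X=K*h_X$ and $V_X=H_X'$. Both depend continuously on $X$ in the uniform norm.

Suppose that $X$ is the limit along $t_k$. By (d), $g(t_k,\cdot+\chi(t_k,\theta_0))\to h_X$ in $L^1$. So $h_X$ has mean $\bar g$, the corresponding translates of $v(t_k)$ converge uniformly to $V_X$, and

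$$F(t_k,\theta_j)\to V_X(x_j),\qquad F_t(t_k,\theta_j)\to V_X(x_j)^2-12\,(K*V_X^2)(x_j). \tag{9}$$

No $q_j$ equals $\bar g$, so $h_X$ is not constant and $V_X\not\equiv0$. In particular $g$ does not homogenize. Lemma 3, applied along a subsequence on which $\chi(t_k,\theta_0)$ converges in $\mathbb T$, gives $(-1)^jV_X(x_j)>0$. Hence $0<|I_j|<\pi/2$, and

$$w:=\min_{X\in\Omega}\ \min_j|V_X(x_j)|>0.$$

Let this minimum be attained at $X^*$ and the index $i$.

On $I_j$ we have $V_X=-(-1)^jA_j\sin2(x-z_j)$, with $A_j>0$ and $z_j\in I_j$. The function $|V_X|$ is concave on each side of $z_j$ and is at least $w$ at both ends of $I_j$. Therefore

$$J_j=\{x\in I_j:\ |V_X(x)|<w\}$$

is an interval centred at $z_j$, of length $\lambda_j=\arcsin(w/A_j)$. This length depends continuously on $X$.

Put $P=\mathbb T\setminus\bigcup_jJ_j$. It consists of closed arcs $P_j\ni x_j$, which may be single points. We have $(-1)^jV_X\ge w$ on $P_j$, with equality at both ends.

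**Step 1: $X^*$ rotates rigidly.** In this step $X=X^*$ is the limit along $t_k$, and $V=V_X$. By (9) and the definition of $w$,

$$\lim_{k\to\infty}|F(t_k,\theta_i)|=w=\liminf_{t\to\infty}|F(t,\theta_i)|.$$

Apply (6) to $|F(\cdot,\theta_i)|-w+\varepsilon$ at time $t_k$. Let $k\to\infty$, then $\varepsilon\to0$, then $\tau\to0$. This gives $F_t(t_k,\theta_i)\to0$. By (9) and $\int K=1/4$,

$$\int_{\mathbb T}K(x_i-x)\,\big(3V(x)^2-w^2\big)\,dx=0. \tag{10}$$

On $J_j$ the function $K(x_i-\cdot)$ solves $u''+4u=0$, so it is a linear combination of $V$ and $V'$. Since $V$ is odd about $z_j$ and equals $\pm w$ at the ends of $J_j$,

$$\int_{J_j}V\,(3V^2-w^2)=0,\qquad \int_{J_j}V'\,(3V^2-w^2)=\big[V^3-w^2V\big]_{\partial J_j}=0.$$

So only $P$ contributes to (10). There the integrand is positive almost everywhere, and hence $|P|=0$.

It follows that $J_j=I_j$ and $\|V\|_\infty=w$. Also $\int_{I_j}V=0$, so $2H_{X^*}$ takes the same value $\sigma$ at every $x_j$. This says that $h_{X^*}(x-\sigma t)$ solves (1). Write $\lambda_j^*\in(0,\pi/2)$ for the step lengths of $X^*$.

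**Step 2: $X^*$ is isolated in $\Omega$.** Subtracting a constant from all the $q_j$ changes no $V_X$, and the functions $h_X$ still have a common mean. So in this step we may assume $\sigma=0$.

Let $X\in\Omega$. By oddness of $V_X$ about $z_j$, the function $H_X$ takes the same value $\Gamma_j$ at both ends of $J_j$. Evaluate $q_j=V_X'+4H_X$ at an end of $J_j$, from inside, and do the same for $X^*$. This gives

$$q_j=4\Gamma_j-2(-1)^jw\cot\lambda_j=-2(-1)^jw\cot\lambda_j^*.$$

By the mean value theorem,

$$\lambda_j^*-\lambda_j=\frac2w(-1)^js_j\Gamma_j, \tag{11}$$

where $s_j>0$, and $s_j\to\sin^2\lambda_j^*$ as $X\to X^*$.

The functions $h_X$ and $h_{X^*}$ have the same integral, and $\int_{P_j}V_X'=0$. Hence

$$0=\sum_jq_j(\lambda_j-\lambda_j^*)+4\int_PH_X=4\sum_js_j\Gamma_j\cot\lambda_j^*+4\int_PH_X .$$

On $P_j$ the function $H_X$ runs monotonically from $\Gamma_{j-1}$ to $\Gamma_j$. So the $\Gamma_j$ cannot all be positive or all be negative, and $\min\Gamma_j\le0\le\max\Gamma_j$. Going once around $\mathbb T$ also gives

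$$2(\max\Gamma_j-\min\Gamma_j)\le\sum_j|\Gamma_j-\Gamma_{j-1}|=\int_P|V_X|\le\|V_X\|_\infty|P|. \tag{12}$$

Let $S$ be the larger of $\sum_{j\text{ even}}s_j$ and $\sum_{j\text{ odd}}s_j$. Summing (11) and using (12), we obtain

$$|P|=\sum_j(\lambda_j^*-\lambda_j)\le\frac{2S}{w}\,(\max\Gamma_j-\min\Gamma_j)\le S\,\frac{\|V_X\|_\infty}{w}\,|P|.$$

As $X\to X^*$, the ratio $\|V_X\|_\infty/w$ tends to $1$, and $S$ tends to a number less than $1$. To see the latter, note that the $\lambda_j^*$ of either parity sum to less than $\pi/2$, and that $\sin^2$ is superadditive on $[0,\pi/2]$:

$$\sin^2(\alpha+\beta)-\sin^2\alpha-\sin^2\beta=2\sin\alpha\sin\beta\cos(\alpha+\beta).$$

Thus $|P|=0$ for all $X\in\Omega$ close to $X^*$. Then every $\Gamma_j$ vanishes by (12), and (11) gives $X=X^*$.

**Conclusion.** Since $\Omega$ is connected, $\Omega=\{X^*\}$. Put $h_*=h_{X^*}$. It has exactly $2n$ jumps by (e), and the pointwise convergence follows from (d). Finally, $\chi_t(t,\theta_0)=2G(t,\chi(t,\theta_0))\to2H_{X^*}(0)=\sigma$. ∎

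For example, let $g_0$ be a nonconstant indicator function of a finite union of arcs. Then $0<\bar g<1$, so $g$ cannot converge to $\bar g$ in $L^1$. Corollary 5 gives (H), and Theorem 2 applies. For such sector patches with $m\ge4$, this is the convergence to a rotating state expected in [3].

## 5. Two examples

Fix $b\in(0,L)$. Let $g_0$ have mean zero and one-sided limits everywhere. Let it be continuous and negative on $(0,b)$, and continuous and positive on $(b,L)$, with $g_0(b-)<0<g_0(b+)$. The limits $g_0(0+)\le0\le g_0(0-)$ can be prescribed freely.

We claim that $E=\{0\}$. Since $E$ is nonempty, it suffices to exclude every $a\ne0$. If $g$ does not homogenize, Lemma 4 does this, because $g_0$ has no downward jump at $a$. If $g$ homogenizes, Corollary 5 gives

$$\int_{\mathbb T}|g_0|\,\chi_\theta\,d\theta=\|g(t)\|_{L^1}\to0.$$

Since $\chi_\theta\ge1$ on $E$, the set $E$ then contains no arc. Every $a\ne0$ satisfies $g_0(a+)>0$ or $g_0(a-)<0$, so (8) excludes it.

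**Example A (pointwise convergence in a fixed frame can fail everywhere).** Take such a $g_0$ that is strictly decreasing on $(0,b)$. It may be continuous at $0$, as in (i), or have a jump there, as in (ii).

Adding a constant $R$ to the data replaces the solution by $g(t,x-Rt/2)+R$ and leaves $E$ unchanged. For large $R$ the new solution satisfies $g\ge1$, and hence $G\ge1/4$. Every particle then passes through every $x\in\mathbb T$ at arbitrarily large times. So, for every $x$, each of the infinitely many values of the data is a limit point of $g(t,x)$ as $t\to\infty$. There is therefore no $x$ at which $g(t,x)$ approaches a profile with finitely many values.

**Example B (a one-sided limit equal to the mean).** Take $g_0(0+)=0$ and $g_0(0-)=1$, so that the hypothesis of (ii) holds. The profile $h$ takes the values $0$ and $1$, and (d) gives $\int h\to\int g_0=0$. Hence $g\to0$ in $L^1$.

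A nonconstant solution of (1) with values $0$ and $1$ has a conserved positive integral. So $g$ approaches no such solution, even after a time-dependent rotation. The hypothesis $q_j\ne\bar g$ cannot be dropped from Theorem 2.
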